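\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\one}{{\bm 1}}
\newcommand{\dd}{{\rm d}}

\begin{document}
\title{Lattice Boltzmann method at all Knudsen numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  A deterministic lattice Boltzmann scheme, made of $N$ replicas of a
  nearest-neighbour lattice which relax at different rates, is
  constructed for steady plane channel flow. It is proved to reproduce
  the flow rate and the velocity profile of the linearized BGK equation
  to any prescribed relative accuracy, with the same number of
  populations and sites over the entire range $0<Kn<\infty$. Up to a
  power of $N$, the velocity-space error is $\exp(-\pi\sqrt{2N})$. No
  BGK model with $N$ speeds can improve on this exponent for the
  profile, even if it is tuned to a single Knudsen number.
\end{abstract}
\maketitle

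Gas flows in micro- and nano-devices often take place under conditions
in which the Navier-Stokes equations no longer hold. The controlling
parameter is the Knudsen number $Kn$, the mean free path in units of the
size of the device, and applications span many decades of it. It has
long been asked how much of this range is open to the lattice Boltzmann
(LB) method \cite{LBE}, whose appeal lies in moving a few populations
between neighbouring sites. For the force-driven channel, Toschi and
Succi \cite{TS} traced the failure of the nine-speed model to the
runaway of the populations which travel parallel to the walls. By
subjecting these to random ``virtual'' wall collisions, they obtained
flow rates close to those of kinetic theory up to $Kn\sim30$. Later work
has used relaxation times which depend on the wall distance \cite{ZGBE},
high-order lattices \cite{HIGH}, half-range Hermite quadratures
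\cite{HALF} and velocity grids refined near zero \cite{SU}. A mapped
Gauss-Legendre rule has carried LB simulations of Couette flow to
$Kn=100$ \cite{SHI}, and discrete-ordinate solvers supply accurate
Poiseuille benchmarks at given $Kn$ \cite{BS}. Rigorous error estimates
exist for LB in the Stokes limit \cite{KOIKE}, and for transport schemes
uniformly as the mean free path tends to zero \cite{GJL}. We know of no
LB or discrete velocity model whose relative error has been shown to
stay small at all $Kn$, nor of a determination of how many speeds this
requires.

The obstacle lies with the grazing molecules. At large $Kn$ the flow
rate grows like $\log Kn$ \cite{CERCI}, because every decade of
wall-normal speeds between $1/Kn$ and the thermal speed contributes the
same amount. A fixed finite set of speeds eventually misses these
decades: its flow rate either saturates or, if one speed is zero, grows
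like $Kn$. Grazing molecules also make the profile singular at the
walls, at every $Kn$. We shall see that this limits all the Gaussian
rules just mentioned to algebraic convergence.

In this work we remove both limitations without leaving the
nearest-neighbour lattice. We construct a scheme with no fitted
parameter, bound its error uniformly in $Kn$, and show that its rate of
convergence in velocity space is optimal. All the results are
analytical.

%\section{The lattice Boltzmann scheme}

Our reference is the linearized isothermal BGK equation, with relaxation
time $\tau$ and sound speed $c_s$, in a channel of width $H$ driven by a
force density $F_x$. As in Ref.~\cite{TS}, $Kn=\nu/(c_sH)$, where
$\nu=c_s^2\tau$, and we set $\delta=1/(\sqrt2\,Kn)$. We measure $y$ in
units of $H$, molecular speeds in units of $\sqrt2c_s$, and flow speeds
in units of $\tau F_x/\rho$. The mean streamwise velocity $h^\pm(y,v)$
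of the molecules with normal speed $\pm v$ obeys \cite{CERCI}
\begin{equation}
\begin{gathered}
\pm\partial_yh^\pm=\gamma\,(1+u-h^\pm),\qquad\gamma=\delta/v,\\
u=\int_0^\infty\frac{h^++h^-}{2}\,\dd\mu,\qquad
\dd\mu=\frac{2}{\sqrt\pi}e^{-v^2}\dd v .
\end{gathered}
\label{BGK}
\end{equation}
The walls are diffuse, $h^+(0,v)=h^-(1,v)=0$. The normalized flow rate
$Q=\delta^{-1}\int_0^1u\,\dd y$ behaves as $\delta/6$ at small $Kn$ and
as $\pi^{-1/2}\log Kn$ at large $Kn$. An $N$-speed model replaces $\mu$
by speeds $v_j>0$ with weights $w_j>0$ of unit sum. We call its solution
$u_N$ and its flow rate $Q_N$, and put $\gamma_j=\delta/v_j$.

In a steady flow a speed enters only through the rate $\gamma_j$. A slow
molecule can therefore be represented by a population which hops one
site per step and relaxes quickly. Take an even number $M$ of sites, at
$y=\Delta/2,\dots,1-\Delta/2$ with $\Delta=1/M$, and let
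\begin{multline}
f_j^\pm(y\pm\Delta,t+1)-f_j^\pm(y,t)\\
=-\omega_j\,[f_j^\pm(y,t)-f^e(y,t)]+F_j
\label{LB}
\end{multline}
for $j=1,\dots,N$, where
\begin{gather*}
\frac1{\omega_j}=\frac12+\frac{1}{\gamma_j\Delta},\qquad
F_j=\frac{\omega_j\,\delta\,\Delta}{\sum_lw_lv_l\omega_l},\\
f^e=\frac{\sum_lw_lv_l\omega_l\,(f_l^++f_l^-)}{2\sum_lw_lv_l\omega_l}.
\end{gather*}
The pair $f_j^\pm$ plays the role of the streamwise momentum on the
upward and downward diagonals of one replica of the nine-speed lattice.
Nothing streams parallel to the walls. The replicas share one
equilibrium, weighted as in LB models of mixtures \cite{SD}, so that
relaxation conserves $\sum_jw_jv_j(f_j^++f_j^-)$ and costs $O(N)$
operations per site. A different way of emulating a large velocity set
on a small lattice is found in Ref.~\cite{KA}.

%\section{Boundary conditions}

At the walls we use the kinetic boundary condition \cite{AK}. Re-emitted
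molecules carry no streamwise momentum, so the incoming populations are
zero. The lattice velocity $\hat u(y)$ is read at $y=0,\Delta,\dots,1$,
as the $w_j$-weighted mean of the populations crossing $y$ in the two
directions. The flow rate $\hat Q$ follows by the trapezoidal rule.

%\section{The spectrum of relaxation rates}

It remains to choose $v_j$ and $w_j$. For $N\ge5$ define
\begin{gather*}
\eta=e^{-\pi\sqrt{2N}},\qquad\delta_*=\min(\delta,1),\\
v_-=\eta\delta_*,\qquad v_+=\sqrt{\log(1/\eta)},\qquad V=v_++1 .
\end{gather*}
Collapse each of the tails $v<v_-$ and $v>v_+$ of $\mu$ onto its
root-mean-square speed. The resulting measure $\tilde\mu$ lives on
$[v_-/3,V]$ and has the same mass and second moment as $\mu$.

We then use a theorem of Ganelius, in the form given by Jang and Haber
\cite{GAN}. For an integer $J$ put
$J_0=J-\lceil\frac\pi4\sqrt{J/2}\,\rceil$. Let
$a_l=\exp[\pi\sqrt{2l-2}-\pi\sqrt{2J_0}]$ for $1\le l\le J_0$, let
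$a_{J_0+1}=\exp[\pi\sqrt{2J_0-1}-\pi\sqrt{2J_0}]$, and let
$a_l=1-(l-J_0-1)/[5(J-J_0-1)]$ for the remaining $l\le J$. The theorem
states that
\begin{equation}
\max_{0\le s\le1}\;s\prod_{l=1}^{J}
\Big(\frac{s-a_l}{s+a_l}\Big)^2\le Ce^{-\pi\sqrt{2J}} .
\label{GAN}
\end{equation}
Here and below $C$ and $c$ are positive absolute constants, which may
change from line to line. Take $J=N-3$, $z=1+\gamma$, $z_0=1+\delta/V$
and
\[
W(\gamma)=\gamma\,(z+1)\prod_{l=1}^{J}(z_0+a_lz).
\]
The rates $\gamma_j$ are the nodes of the $N$-point Gauss rule, in the
variable $\gamma$, for the measure $\tilde\mu/W^2$. The $w_j$ are its
weights multiplied by $W(\gamma_j)^2$. This is a rational Gauss rule
\cite{VAV}: its weights are positive, and it integrates $P(\gamma)/W^2$
exactly against $\tilde\mu$ for every polynomial $P$ of degree at most
$2N-1$. Since $W$ has degree $N-1$, this includes $1$, $\gamma$ and
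$\gamma^{-2}$. In particular
\begin{equation}
\sum_jw_j=1,\quad\sum_jw_jv_j^2=\frac12,\quad
\frac{v_-}{3}\le v_j\le V,
\label{MOM}
\end{equation}
so that the viscosity of the steady flow is exact.

%\section{Mass flow rate and slip velocity}

To state the results, we write $A\lesssim B$ for $A\le CN^CB$. The
hidden factor never depends on $Kn$, on $M$ or on the position. The
first result concerns velocity space alone: {\it for all
$0<Kn<\infty$ and all $0\le y\le1$,}
\begin{equation}
|u_N(y)-u(y)|\lesssim\eta\,u(y).
\label{R1}
\end{equation}
The second concerns the lattice: {\it from any initial state, the scheme
(\ref{LB}) converges to a unique steady state, and for all $0<Kn<\infty$
this state satisfies}
\begin{align}
|\hat Q/Q-1|&\lesssim\eta+M^{-2},\label{R2}\\
\max|\hat u-u|/\max u&\lesssim\eta+M^{-1},\label{R3}\\
|\hat u(0)/u(0)-1|&\lesssim\eta+(1+\delta)^{1/2}M^{-1}.\label{R4}
\end{align}
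By (\ref{R2}), one pair $N,M$ gives the whole curve $Q(Kn)$ within a
prescribed relative error, from Poiseuille's law through the Knudsen
minimum to the logarithmic divergence. By (\ref{R4}), the slip velocity
needs a number of sites which grows only as $Kn^{-1/2}$ in the
hydrodynamic limit, so the mean free path need not be resolved.

The third result shows that the exponent cannot be improved: {\it for
any complex coefficients and rates $s_l$, the profile}
\begin{equation}
\tilde u=A+A_0\,y(1-y)+\sum_{l=1}^NA_l\cosh[s_l(y-\tfrac12)]
\label{CLASS}
\end{equation}
{\it satisfies}
\begin{equation}
\max_{0\le y\le1}|\tilde u-u|\ge c\,\delta_*N^{-5}\eta .
\label{R5}
\end{equation}
Every $N$-speed BGK model has a profile of the form (\ref{CLASS}), with
or without an additional wall-parallel population, and however its
speeds and weights depend on $Kn$. The bound applies equally to any
closure which describes the Knudsen layer by $N$ exponentials. {\it
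Moreover, a BGK model with positive weights and smallest nonzero speed
$v_{\min}$ has}
\begin{equation}
\max_{0\le y\le1}|\tilde u-u|\ge c_\delta\min(1,v_{\min}^2),
\label{R6}
\end{equation}
{\it where $c_\delta>0$ depends on $\delta$ only.} For Hermite,
half-range Hermite and Legendre rules, and for power-law grids,
$v_{\min}$ decays as a power of $N$, so these converge at best
algebraically. By (\ref{R1}) and (\ref{R5}), as $\epsilon\to0$,
\[
N=[1+o(1)]\,\frac{\log^2(1/\epsilon)}{2\pi^2}
\]
speeds suffice for a profile of accuracy $\epsilon$ at all Knudsen
numbers, and as many are needed at any single one.

Root-exponential rates are familiar from rational approximation
\cite{NEW}, from quadrature in Hardy spaces \cite{AND} and from the
approximation of $1/x$ by exponential sums \cite{BH}, and we borrow
tools from that literature. The additional work lies in carrying such a
rate to the solution of (\ref{BGK}) with no loss at either end of the
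Knudsen range. The rest of this Letter gives the proofs.

%\section{Integral equation and normal modes}

We begin with some bounds on the solutions. Integration of (\ref{BGK})
along characteristics shows that $n=1+u$ solves $n=1+Kn$, where
\begin{gather*}
Kn(y)=\int_0^1k(y-y')\,n(y')\,\dd y',\\
k(y)=-\tfrac12T'(|y|),\qquad T(y)=\int e^{-\gamma y}\,\dd\mu .
\end{gather*}
Thus $k$ is the distribution of the transverse displacement in one free
flight, and $T(y)$ is the probability that its length exceeds $y$. The
operator $K$ is positive with norm less than one on bounded functions,
so $(1-K)^{-1}=\sum_lK^l$ preserves inequalities. We define $T_N$,
$k_N$, $K_N$ and $n_N$ in the same way. By (\ref{MOM}), $k$ and $k_N$
both have unit mass and variance $\delta^{-2}$. Let
\begin{gather*}
x=\delta y,\qquad d=\min(x,\delta-x),\\
\Lambda=\delta_*\log(e/\delta_*)\le1,\qquad U=(1+\delta)^2\Lambda .
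\end{gather*}

Any parabola $P=x(\delta-x)+{\rm const}$ satisfies $P-k*P=1$ on the
whole line, and likewise for $k_N$. The parabola $x(\delta-x)$ is
negative outside the channel. It therefore satisfies $P-KP\le1$, whence
$n\ge x(\delta-x)$. For $\delta\ge4$, insert this in $u=Kn$ and keep
only the flights directed away from the nearest wall with
$\frac12\le|x-x'|\le1$. This gives $u\ge c\,\delta(1+d)$. For every
$\delta$ we also have
$u\ge K1\ge\frac12[1-T(\frac12)]\ge c\int_0^1\min(1,\delta/v)\,\dd v
=c\Lambda$. Together these give, for all $\delta$,
\begin{equation}
u\ge c\,(1+\delta)(1+d)\Lambda,\qquad\int_0^1u\,\dd y\ge cU .
\label{LOW}
\end{equation}

Next take $P=(x+2V)(\delta+2V-x)$. The region $x'<0$ contributes to
$k_N*P$ the amount
\[
\tfrac12\sum_jw_je^{-x/v_j}\,[2V(\delta+2V)-\delta v_j-2v_j^2]\ge0,
\]
and similarly for $x'>\delta$. Hence $P-K_NP\ge1$, and
\begin{equation}
n_N\le(d+2V)(\delta+2V).
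\label{UP}
\end{equation}
Furthermore $n_N=\sum_lK_N^l1$ is symmetric and does not increase away
from the centreline, since this property is preserved both by
convolution with $k_N$ \cite{WIN} and by restriction to the channel.

We shall also need the normal modes of the $N$-speed model (compare
Ref.~\cite{BS}). Equip $\mathbb R^N$ with the product
$(a,a')=\sum_jw_j\gamma_j^{-2}a_ja'_j$. Let
$\Gamma={\rm diag}(\gamma_j)$, $\one=(1,\dots,1)$ and
$\theta=\Gamma^2\one$. The vector $h=(h^++h^-)/2$ gives $u_N=(\theta,h)$
and obeys
\[
h''=S^2h-\theta,\qquad S^2=\Gamma^2-\theta\,(\theta,\cdot),
\]
with $h'=\Gamma h$ at $y=0$ and $h'=-\Gamma h$ at $y=1$. The form
$(a,S^2a)$ is the variance of $a_j$ under the weights $w_j$. So $S^2$
has a square root $S\ge0$, whose kernel is spanned by $\one$. Operator
monotonicity of the square root gives $S\le\Gamma$. Rank-one interlacing
shows that the nonzero eigenvalues of $S$ are at least
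$\min_j\gamma_j\ge\delta/V$.

The vector $\varphi_j=1-2v_j^2$ satisfies $(\theta,\varphi)=0$ and
\begin{equation}
\theta=S^2\varphi+2\delta^2\one .
\label{THETA}
\end{equation}
Substitution then shows that the solution is
\begin{equation}
\begin{gathered}
h=\delta^2y(1-y)\one+\varphi+E_y(S)\,q,\\
[\Gamma+D(S)]\,q=\beta\equiv\delta^2\one-\Gamma\varphi,
\end{gathered}
\label{MODE}
\end{equation}
where
\[
E_y(s)=\frac{e^{-sy}+e^{-s(1-y)}}{1+e^{-s}},\qquad
D(s)=s\,\frac{1-e^{-s}}{1+e^{-s}} .
\]
The same diagonalization gives the form (\ref{CLASS}) for any other
speeds and positive weights. A wall-parallel population has $h=n$, and
eliminating it only rescales the other weights and the force. Since
$h_j(0)=\frac12\int_0^1\gamma_je^{-\gamma_jy}n_N\,\dd y$ and
$q=h(0)-\varphi$, Eqs.~(\ref{MOM}) and (\ref{UP}) give
\begin{equation}
|\varphi_j|\lesssim1,\qquad|q_j|\lesssim1+\delta .
\label{AMP}
\end{equation}

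%\section{Velocity-space error}

We now prove (\ref{R1}). The first step is the quadrature estimate
\begin{equation}
|T(y)-T_N(y)|\lesssim\eta\Lambda,\qquad0\le y\le1 .
\label{QUAD}
\end{equation}
Passing from $\mu$ to $\tilde\mu$ changes $T$ by at most
$3\eta\delta_*$. Indeed the lower tail has mass below $2\eta\delta_*$,
while the upper tail has mass below $\eta$ and there
$1-e^{-\gamma y}\le\delta_*$. Exactness for the function $\gamma$ gives
\begin{equation}
\bar\gamma\equiv\sum_jw_j\gamma_j\le C\delta\log(e/v_-)
\lesssim(1+\delta)\Lambda .
\label{GBAR}
\end{equation}
Consider the Blaschke product
\[
b(z)=\frac{z-1}{z+1}\prod_{l=1}^J\frac{z_0-a_lz}{z_0+a_lz},
\]
which has modulus one on the imaginary axis. On the support of
$\tilde\mu$ we have $1\le z/z_0\le1+3V/\eta$, and (\ref{GAN}) with
$s=z_0/z$ yields $b^2\le C\eta\gamma/z_0$. Therefore
$\int b^2\dd\tilde\mu\le C\eta\bar\gamma/z_0\lesssim\eta\Lambda$. Now
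let
\[
I(z)=\frac{b(z)^2}{2\pi i}\int_{i\infty}^{-i\infty}
\frac{e^{-(z'-1)y}\,(z+z_0)\,\dd z'}{b(z')^2(z'-z)(z'+z_0)} .
\]
Splitting the integral at $|z'|=z_0$ and $|z'|=z$ shows that
$|I|\le e\,[2+\log(z/z_0)]\,b^2\lesssim b^2$. Alternatively, close the
contour to the right. The pole $z'=z$ gives $e^{-\gamma y}$. The
residues at the zeros of $b$ are rational in $z$ and bounded at
infinity, and their poles are cancelled by the factor $b(z)^2$. Hence
$e^{-\gamma y}-I$ is a rational function, bounded at infinity, with
denominator $(W/\gamma)^2$. Our rule is exact on it, as it is on $b^2$.
The weights being positive, the error on $e^{-\gamma y}$ is at most
$\int|I|\dd\tilde\mu+\sum_jw_j|I(1+\gamma_j)|
\lesssim\int b^2\dd\tilde\mu$. This proves (\ref{QUAD}).

Extend $n_N$ by zero outside the channel. Then $u-u_N=(1-K)^{-1}r$ with
$r=(K-K_N)n_N$, and integration by parts gives
\begin{equation}
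r(y)=-\tfrac12\!\int{\rm sgn}(y-y')\,(T-T_N)(|y-y'|)\,\dd n_N(y').
\label{RES}
\end{equation}
If $\delta\le N$, the total variation of $n_N$ is
$2\max n_N\lesssim1$, so $|r|\lesssim\eta\Lambda$. It follows that
$|u-u_N|\lesssim\eta\Lambda(1+u)$, and (\ref{LOW}) gives (\ref{R1}).

If $\delta>N$ this argument would lose a factor $\delta^2$, and we must
show that the residual is confined to the walls:
\begin{equation}
|r|\lesssim\eta\,\delta\,(1+d)^{-3/2}.
\label{LAYER}
\end{equation}
For this case we measure all lengths in the variable $x$. Splitting the
speeds at $v=x^{1/3}$ gives $T(x)\le2\exp(-x^{2/3})$, while
$T_N(x)\le e^{-x/V}$. Since $V\le CN^{1/4}$,
\begin{equation}
T(x)+T_N(x)\le3\exp(-cx^{2/3}),\qquad x\ge N .
\label{TAIL}
\end{equation}

Suppose first that $d\le2N$, and call $d'$ the wall distance of the
integration point in (\ref{RES}). By monotonicity and (\ref{UP}), the
variation of $n_N$ over $d'\le l$ is $\lesssim(1+l)\delta$. By
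(\ref{QUAD}), the region $d'\le3N$ contributes $\lesssim\eta\delta$.
Elsewhere $|x-x'|\ge d'/3\ge N$, so the rest contributes
$\lesssim\delta\sum_{l\ge3N}l\exp(-cl^{2/3})\lesssim\eta\delta$. As
$1+d\lesssim1$, this is (\ref{LAYER}).

Suppose next that $d>2N$. By (\ref{MOM}) and (\ref{AMP}),
$\|\theta\|\le3\delta/\eta$ and $\|q\|\lesssim1$. Separating the kernel
of $S$ in (\ref{MODE}), we may write $n_N=P+R$ on the whole line, where
$P=x(\delta-x)+A$ with $|A|\lesssim\delta/\eta$. Inside the channel
$|R(x')|\lesssim(\delta/\eta)e^{-d'/V}$. Outside it $R=-P$, so that
everywhere $|R(x')|\lesssim(\delta/\eta)(1+|x-x'|)^2$. The parabola is
annihilated by $k-k_N$, so $r=(k-k_N)*R$. Flights shorter than $d/2$ end
at $d'\ge d/2$, and longer ones are controlled by (\ref{TAIL}). Thus
$|r|\lesssim(\delta/\eta)\exp(-cd^{2/3})$. Since $d>2N$ and
$\log(1/\eta)=\pi\sqrt{2N}$, this is again (\ref{LAYER}).

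To invert $1-K$ we use the barrier $G=(d+d_0)^{1/2}$. By symmetry take
$x\le\delta/2$, and put $Y=x+d_0$. The concave function
$(x'+d_0)^{1/2}$ lies above $G$ in the channel and equals it at $x$. Its
tangent there, $\ell(x')=(2Y+x'-x)/(2\sqrt Y)$, satisfies
$k*\ell=\ell$. Therefore
\begin{multline*}
(G-KG)(x)\ge\int_{x'<0}k(x-x')\,\ell(x')\,\dd x'\\
+\int_{x'>0}k(x-x')\,[\ell(x')-(x'+d_0)^{1/2}]\,\dd x' .
\end{multline*}
For $d_0\ge1$, the interval $1\le x'-x\le2$ alone makes the second
integral at least $cY^{-3/2}$. The first is at least
$-C\exp(-cY^{2/3})$, because $\ell<0$ only for $x-x'>2Y$. A large
absolute constant $d_0$ thus gives $G-KG\ge c(1+d)^{-3/2}$. From
(\ref{LAYER}) we obtain $|u-u_N|\lesssim\eta\delta G$, and (\ref{LOW})
completes the proof of (\ref{R1}).

%\section{Lattice error}

We turn to the lattice. Let $f'$ be the post-collision value of $f$, and
$\bar f=(f+f')/2$. With $\hat n=f^e+F_j/\omega_j$, which is independent
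of $j$, the collision in (\ref{LB}) reads
\begin{equation}
\begin{gathered}
f_j'^{\pm}-f_j^\pm=\gamma_j\Delta\,(\hat n-\bar f_j^\pm),\\
\hat n=1+\tfrac12\sum_{j,\pm}w_j\bar f_j^\pm .
\end{gathered}
\label{TRAP}
\end{equation}
The second line follows from the first, since the collision increases
$\frac12\sum_{j,\pm}w_jf_j^\pm/\gamma_j$ by exactly $\Delta$. For the
difference of two solutions the term $1$ is absent, and
\[
\sum_{j,\pm}\frac{w_j}{\gamma_j}\big(|f_j'^\pm|^2-|f_j^\pm|^2\big)
=-2\Delta\sum_{j,\pm}w_j|\bar f_j^\pm-\hat n|^2 .
\]
Streaming cannot increase this weighted norm. An eigenmode whose
eigenvalue has modulus at least one must therefore have $f'=f=\hat n$
for all populations at each site. At the first site $f^+=0$, so they all
vanish there. Then $f^+=0$ at the second site, and so on. The spectral
radius is thus less than one, which proves convergence to a unique
steady state.

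In that state (\ref{TRAP}) is the trapezoidal rule for (\ref{BGK}), as
is usual for LB schemes \cite{HCD}. In transport theory it is known as
diamond differencing \cite{LMM}. The rule is exact on the parabola in
(\ref{MODE}) and keeps the eigenvectors of $S$. It only replaces
$e^{-s\Delta}$ by $\sigma=(2-s\Delta)/(2+s\Delta)$. The lattice solution
is then (\ref{MODE}) with
\[
\hat E_y=\frac{\sigma^{My}+\sigma^{M(1-y)}}{1+\sigma^M},\qquad
\hat D=s\,\frac{1-\sigma^M}{1+\sigma^M},
\]
and with an amplitude $\hat q=q+\zeta$. Because $M$ is even,
$|\hat E_y|\le1$ and $0\le\hat D\le s$. Setting $\Omega=\hat D-D$, we
have $|\Omega|\le s$ and
\begin{equation}
|\Omega|\le\frac{C\Delta^2s^4}{1+s^2},\qquad
|\hat E_y-E_y|\le\frac{Cs^2}{M^2+s^2}.
\label{SCAL}
\end{equation}
To check this, note that $|\Omega|\le2s|\sigma^M-e^{-s}|$. For $s\le M$
one has $\sigma=e^{-s'\Delta}$ with $0\le s'-s\le s^3\Delta^2$. Hence
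$|\sigma^{My}-e^{-sy}|\le ys^3\Delta^2e^{-sy}$, which gives both bounds.
For $s\ge M$ the second bound is trivial. The first holds because
$e^{-s}$ and $\sigma^M\le\max(3^{-M},e^{-4M^2/s})$ are both at most
$s\Delta^2$.

These scalar bounds are combined with the following estimate. If all
$|a_j|\le1$, then for $\xi>0$
\begin{equation}
\Big(a,\frac{S^4}{S^2+\xi^2}\,a\Big)\le8\chi(\xi),\quad
\chi(\xi)=\sum_j\frac{w_j\gamma_j^2}{\gamma_j^2+\xi^2}.
\label{SPEC}
\end{equation}
Indeed $S^2a=\Gamma^2a'$, where $a'=a-(\theta,a)\one$ has $|a'_j|\le2$.
The Sherman-Morrison formula for $(S^2+\xi^2)^{-1}$ bounds the left side
by $4\chi+4\chi^2/(1-\chi)$, which suffices if $\chi\le\frac12$.
Otherwise we bound it by $(a,S^2a)\le1$. Note that
$\chi\le\min(1,\bar\gamma/\xi)$ and
$\int_0^\infty\chi\,\dd\xi=\pi\bar\gamma/2$.

Equations (\ref{AMP}), (\ref{GBAR}), (\ref{SCAL}) and (\ref{SPEC}) now
give
\[
X\equiv(q,|\Omega|q)\lesssim\Delta^2(1+\delta)^2\chi(1)
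\lesssim\Delta^2U .
\]
We have $(\Gamma+\hat D)\zeta=-\Omega q$ and $|\Omega|\le S\le\Gamma$.
By the Cauchy-Schwarz inequality
$(\zeta,\Gamma\zeta)\le(\zeta,\Gamma\zeta)^{1/2}X^{1/2}$, so
\[
(\zeta,\Gamma\zeta)\le X,\qquad|(q,\Omega\hat q)|\le2X .
\]
Integrating (\ref{MODE}) with the help of (\ref{THETA}), we find
\begin{align*}
\delta\,Q_N&=\delta^2/6+2(\varphi,Dq)+2\delta^2(\one,q)\\
&=\delta^2/6+2(\varphi,\beta)+2(\beta,q).
\end{align*}
The trapezoidal sum of $s^2\hat E_y$ telescopes to $2\hat D$. The same
formula therefore holds for $\hat Q$, with $\hat q$ for $q$ and
$\delta^2(1-\Delta^2)/6$ for the first term. Since
$(\beta,\zeta)=-(q,\Omega\hat q)$,
\[
\delta\,|\hat Q-Q_N|\le\delta^2\Delta^2/6+4X\lesssim\Delta^2U .
\]
Together with (\ref{LOW}) and (\ref{R1}), this proves (\ref{R2}).

For the profile, (\ref{THETA}) gives
\begin{multline*}
\hat u-u_N=(\varphi,S^2(\hat E_y-E_y)q)\\
+(\varphi,S^2\hat E_y\zeta)+2\delta^2(\one,\zeta).
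\end{multline*}
By (\ref{SCAL}), (\ref{SPEC}) and Cauchy-Schwarz, the first term is
$\lesssim(1+\delta)\chi(M)\lesssim\Delta U$ in modulus. Integration of
(\ref{SPEC}) over $\xi$ shows that
$(\varphi,S^3\varphi)\lesssim\bar\gamma$. As $(\zeta,S\zeta)\le X$, the
second term is $\lesssim(\bar\gamma X)^{1/2}$. The third is at most
$2\delta^2(\one,\Gamma^{-1}\one)^{1/2}X^{1/2}\lesssim(\delta X)^{1/2}$.
The last two are thus $\lesssim(1+\delta)^{3/2}\Lambda\Delta$, and the
first vanishes at the wall. Equations (\ref{R3}) and (\ref{R4}) follow
from (\ref{LOW}) and (\ref{R1}).

%\section{Optimality}

It remains to prove the lower bounds. We first show that the exact
Knudsen layer, a continuous superposition of exponentials \cite{CERCI},
has amplitudes of a single sign:
\begin{equation}
u=A+\delta^2y(1-y)-\int\big[e^{-sy}+e^{-s(1-y)}\big]\dd m(s).
\label{REP}
\end{equation}
Here $m$ is a finite positive measure on $s>0$, with
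$\dd m\ge c\,\delta s^{-2}\dd s$ for $s\ge\delta$.

On the whole line, $n\mapsto n-k*n$ has the Fourier symbol
$\psi(\xi^2)$, where
$\psi(\lambda)=\int\lambda(\lambda+\gamma^2)^{-1}\dd\mu$. This is a
complete Bernstein function, and the reciprocal of such a function is a
Stieltjes function \cite{SSV}. That is, for a positive measure $\varrho$
on $s>0$,
\begin{equation}
\frac1{\psi(\lambda)}=1+\frac{2\delta^2}{\lambda}
+\int\frac{\dd\varrho(s)}{\lambda+s^2}.
\label{STI}
\end{equation}
The first two coefficients, and the value $\int s^{-2}\dd\varrho=2$,
follow from the behaviour of $\psi$ at infinity and at zero. By
Stieltjes inversion, $\varrho$ has the density
$2\pi^{-1/2}\delta\,e^{-\delta^2/s^2}/|\psi(-s^2+i0)|^2$. The modulus in
the denominator is $|1+(\delta/s)Z(\delta/s)|$, where $Z$ is the plasma
dispersion function, which is entire. So the density is at least
$c\,\delta$ for $s\ge\delta$.

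Extend $n$ by zero, and let $g=n-k*n$. This function is bounded,
integrable and symmetric about the centreline. It equals $1$ in the
channel and is negative outside. By (\ref{STI}), the function
\[
n-g-\int\frac{e^{-s|\cdot|}*g}{2s}\,\dd\varrho(s)
\]
has second derivative $-2\delta^2g$. In the channel the integrand is
$s^{-2}-\frac12s^{-2}(1+g_s)[e^{-sy}+e^{-s(1-y)}]$, where
$g_s=s\int_0^\infty e^{-sy'}|g(-y')|\,\dd y'$ is nonnegative and
bounded. This proves (\ref{REP}), with
$\dd m=\frac12s^{-2}(1+g_s)\,\dd\varrho$.

The proof of (\ref{R5}) is a rank argument of Hankel type. Put $L=N+2$
and $p_*=1/[16L(1+\delta)]$. Choose weighted Fekete points
$p_1,\dots,p_L$ in $(0,p_*]$, that is, points which maximize
$\prod_ip_i\prod_{i<l}[(p_i-p_l)/(p_i+p_l)]^2$. Each $p_i$ then
maximizes $p\prod_{l\ne i}[(p-p_l)/(p+p_l)]^2$ on $(0,p_*]$. Following
Newman \cite{NEW}, we bound this maximum below by the geometric mean
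over $[p_*e^{-\kappa},p_*]$ with respect to $\dd p/p$. Since
$\int_0^\infty\log|(p+1)/(p-1)|\,\dd p/p=\pi^2/2$, that mean is at least
$p_*\exp(-\kappa/2-\pi^2L/\kappa)$. We take $\kappa=\pi\sqrt{2L}$. Let
$B_i(p)$ be the product of the $2L-1$ factors $(p-p')/(p+p')$, where
$p'$ runs over the $p_l$ with $l\ne i$ and over all the $\frac12-p_l$.
At $p=p_i$, each of the last $L$ factors has modulus at least
$1-1/(2L)$. Therefore
\begin{equation}
p_iB_i(p_i)^2\ge\tfrac14p_*e^{-\pi\sqrt{2L}} .
\label{FEK}
\end{equation}

Given $\tilde u$ as in (\ref{CLASS}), choose $\alpha\in\mathbb C^L$ with
$\max_i|\alpha_i|=1$ which solves the $N+1$ equations
$\sum_i\alpha_i=0$ and $\sum_i\alpha_i\cosh[s_l(\frac14-p_i)]=0$. The
linear functional
\[
{\cal L}[u]=\sum_{i,l}\alpha_i\bar\alpha_l\,
\big[u(1-p_i-p_l)+u(\tfrac12-p_i+p_l)\big]
\]
annihilates $1$ and $y(1-y)$. By the addition formula for $\cosh$, it
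also annihilates $\tilde u$. The same formula applied to (\ref{REP})
gives ${\cal L}[u]=-\int|\Xi|^2\dd m$, where
\[
\Xi(s)=\sum_l\alpha_l\big[e^{-sp_l}+e^{-s(1/2-p_l)}\big].
\]
Consequently
\begin{equation}
2L^2\max|u-\tilde u|\ge c\,\delta\int_\delta^\infty
|\Xi|^2s^{-2}\dd s .
\label{HAN}
\end{equation}
Take $i$ with $|\alpha_i|=1$, and set
\[
\Phi(p)=e^{-\delta(p-p_i)}\,\frac{4pp_i}{(p+p_i)^2}\,
\frac{B_i(p)}{B_i(p_i)} .
\]
This is the Laplace transform of a function $\phi(s)$ supported in
$s\ge\delta$. It equals one at $p_i$ and vanishes at the other exponents
of $\Xi$, so $\int\phi\,\Xi\,\dd s=\alpha_i$. On the imaginary axis
$|B_i|=1$ and $|B_i'|\le2L/|p|$, which gives
\[
|\Phi'(p)|\le\frac{Cp_i\,(L+\delta|p|)}{(|p|^2+p_i^2)\,|B_i(p_i)|}.
\]
Since $\delta p_i\le1$, Plancherel's theorem yields
$\int s^2|\phi|^2\dd s\le CL^2/[p_iB_i(p_i)^2]$. By Cauchy-Schwarz, the
integral in (\ref{HAN}) is at least $c\,p_iB_i(p_i)^2/L^2$. With
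(\ref{FEK}), this is (\ref{R5}).

Finally, for $0<y\le\min(\frac12,\delta^{-1})$, Eq.~(\ref{REP}) implies
\[
2u(y)-u(0)-u(2y)\ge\int(1-e^{-sy})^2\dd m\ge c\,\delta y .
\]
In a BGK model with positive weights, $\tilde u''$ is an average of
$\gamma_j^2(h_j-1-\tilde u)$ over the nonzero speeds, and
$0\le h_j\le1+\max\tilde u$. We may assume $\max|\tilde u-u|\le1$. Then
$|\tilde u''|\le C_\delta/v_{\min}^2$, with $C_\delta$ depending on
$\delta$ only. Comparing second differences, we find
$4\max|\tilde u-u|\ge c\,\delta y-C_\delta y^2/v_{\min}^2$. Taking for
$y$ a small $\delta$-dependent multiple of $\min(1,v_{\min}^2)$ proves
(\ref{R6}).

In summary, nearest-neighbour streaming, kinetic walls and a suitable
spectrum of relaxation rates are enough to compute plane channel flow at
every Knudsen number, with an asymptotically minimal number of speeds.
The results concern steady states of the linearized BGK equation. The
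transient of (\ref{LB}) is not the physical one, and its duration has
not been estimated. Nor have we optimized the constants or the powers of
$N$, so the value of $N$ at which the scheme overtakes the classical
quadratures remains to be found by simulation. Natural next steps are
partial accommodation, thermal flows, and ducts, in which the directions
of flight must be resolved as well as their lengths.

\end{document}
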